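\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Mc}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mhat}{\widehat m}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}

\title{The minimax risk of locally private regression\\ for every design distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

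\begin{abstract}
We study the estimation of a $\beta$-H\"older regression function on the $d$-dimensional unit cube under local differential privacy. For every design distribution, every $\beta>0$ and every $L^p$ loss, we determine the minimax risk up to logarithmic factors. We then decide when a single procedure attains this risk for all designs. If $\beta\le1$ or $d=1$, a non-interactive procedure does. If $p>1$ and $1<\beta<d-1$, no procedure does, and ignorance of the design costs a power of the sample size. In all remaining cases, sequential interaction is both sufficient and necessary.
\end{abstract}

\section{Introduction}

Let $(X,Y)$ take values in $[0,1)^d\times[-1,1]$. The law $\mu$ of $X$ is called the \emph{design}, and the object to be estimated is the regression function $m(x)=\E[Y\mid X=x]$. We write $|x|$ for the maximum norm and $B(x,h)$ for its closed balls. For $\beta>0$ and $q=\lceil\beta\rceil-1$, put
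\[
\|f\|_\beta=\max_{|\gamma|\le q}\|\partial^\gamma f\|_\infty\ \vee\ \max_{|\gamma|=q}\sup_{x\ne y}\frac{|\partial^\gamma f(x)-\partial^\gamma f(y)|}{|x-y|^{\beta-q}},
\]
where $|\gamma|$ is the order of the multi-index $\gamma$. We assume that $m$ lies in the H\"older ball $\F=\{f\colon\R^d\to\R:\|f\|_\beta\le1\}$.

Each of $n$ data holders owns an independent copy of $(X,Y)$. A \emph{procedure} $\Pi$ consists of a mechanism satisfying $\alpha$-local differential privacy (LDP) and an estimator $\mhat$ computed from its output. For $1\le p<\infty$, define
\[
R(\Pi,\mu)=\sup\Big(\E\int|\mhat-m|^p\dd\mu\Big)^{1/p},\qquad R^*(\mu)=\inf_\Pi R(\Pi,\mu).
\]
The supremum runs over all laws of $(X,Y)$ with design $\mu$ and $m\in\F$. For $p=2$ the integral is the excess prediction risk. The infimum includes procedures tailored to $\mu$. Throughout, $0<\alpha\le1$,
\[
\tau=(n\alpha^2)^{-1/2},\qquad L=\log(1/\tau),
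\]
and $\tau$ is smaller than a suitable constant. All constants, including those in $\lesssim$ and $O(\cdot)$, depend on $d,\beta,p$ only.

For Lipschitz functions and $p=2$, \citet{BGW} analysed a private partitioning estimate under a strong density assumption on $\mu$. They conjectured that convergence can be arbitrarily slow without it. For $\beta\le1$, \citet{GK} proved $R^*(\mu)^2\gtrsim(n\alpha^2)^{-\beta/(\beta+d)}$ for the uniform design and stated an upper bound of the same order for all designs (see Remark~\ref{rem:GK}). In classification, the density assumption of \citet{BB} was weakened by \citet{CGTW}. Behind this line of work stand two questions that a worst-case rate leaves open. How does the private risk depend on the design? Does one have to know the design in order to attain it? The second question is pressing under LDP, because the mechanism must be chosen by someone who never sees the covariates.

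We answer both questions in terms of the function
\begin{equation}\label{eq:omega}
\omega_\mu(x)=\sup\Big\{f(x): f\in\F,\ \int|f|\dd\mu\le\tau\Big\}.
\end{equation}
Call a procedure, defined for all $n$ and $\alpha$, \emph{design-adaptive} if there is a constant $C$ such that $R(\Pi,\mu)\lesssim L^CR^*(\mu)$ for all designs $\mu$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\beta>0$ and $1\le p<\infty$. For every design $\mu$,
\[
L^{-1}\|\omega_\mu\|_{L^p(\mu)}\lesssim R^*(\mu)\lesssim L^2\|\omega_\mu\|_{L^p(\mu)}.
\]
Moreover:
\begin{enumerate}
\item[(i)] If $\beta\le1$ or $d=1$, some non-interactive procedure is design-adaptive.
\item[(ii)] If $\beta>1$, $d\ge2$, and either $p=1$ or $\beta\ge d-1$, some sequentially interactive procedure is design-adaptive. Every non-interactive procedure loses a positive power of $n\alpha^2$ on some design.
\item[(iii)] If $p>1$ and $1<\beta<d-1$, every sequentially interactive procedure loses a positive power of $n\alpha^2$ on some design.
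\end{enumerate}
\end{theorem}

The three cases exhaust all triples $(d,\beta,p)$. The design may have atoms, a vanishing density or a fractal support, and it may depend on $n$.

For fixed $x$ and known $\mu$, the quantity \eqref{eq:omega} is essentially the total variation modulus of the functional $m\mapsto m(x)$. \citet{RS} showed that such moduli govern the private estimation of one linear functional in a convex model. Their mechanism depends on the functional and on the model, so here it would depend on both $x$ and $\mu$. Arbitrary designs have also been treated in private linear regression, by \citet{DR} in one dimension and by \citet{LSW} and \citet{CLRS} in general. The last paper identifies the risk up to factors polynomial in the number of parameters, which would be powers of $n$ in our problem. Without privacy, design-dependent rates on the line were studied by \citet{Ga}, among others. A polynomial gain from interaction is known for the quadratic functional of a density \citep{BRS}, and the use of public data in private classification was studied by \citet{MY}.

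Section~\ref{s:priv} describes the privacy mechanisms. Section~\ref{s:upper} contains the upper bounds and evaluates $\omega_\mu$, and Section~\ref{s:lower} contains the lower bounds. Together they yield Theorem~\ref{thm:main}. The proofs are in Section~\ref{s:proofs}.

\section{Anonymization by noisy queries}\label{s:priv}

In a \emph{sequentially interactive} mechanism, holder $i$ publishes $Z_i$, drawn from a kernel $Q_i(\cdot\mid X_i,Y_i,Z_{<i})$ on a standard Borel space, where $Z_{<i}=(Z_1,\dots,Z_{i-1})$. The mechanism is $\alpha$-LDP if
\[
Q_i(S\mid x,y,z_{<i})\le e^\alpha Q_i(S\mid x',y',z_{<i})
\]
for all values of the arguments. It is \emph{non-interactive} if no $Q_i$ depends on $z_{<i}$.

All our mechanisms use Laplace perturbation. Fix a large constant $C_0$. A \emph{query} is a list of at most $\tau^{-C_0}$ measurable functions $g_k(x,y)$ with $\sum_k|g_k|\le C_0$ everywhere. To ask $K\le L^4$ queries, we form $K$ batches of $\lfloor n/K\rfloor$ holders and give one query to each batch. A holder publishes
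\[
Z_{ik}=g_k(X_i,Y_i)+(2C_0/\alpha)\zeta_{ik}
\]
for all $k$, with independent standard Laplace variables $\zeta_{ik}$. The \emph{answer} to $g_k$ is the batch average, truncated to $[-C_0,C_0]$ and rounded to a multiple of $\tau$. A query may depend on earlier answers. As answers take finitely many values, no question of measurability arises in our constructions.

The vector $(g_k(x,y))_k$ varies by at most $2C_0$ in $\ell_1$, so the mechanism is $\alpha$-LDP. Given the past, each batch average is a mean of independent sub-exponential variables of scale $O(1/\alpha)$. By Bernstein's inequality and a union bound, with probability at least $1-\tau^p$ every answer is within
\begin{equation}\label{eq:eps}
\eps=C\tau\sqrt{KL}
\end{equation}
of the corresponding mean $\E g_k(X,Y)$. We call this the \emph{good event}.

\section{Rates of convergence}\label{s:upper}

Let $J\asymp L$ be the least integer with $2^{-J(\beta\wedge1)}\le\tau$. Let $\Pc_j$ be the partition of $[0,1)^d$ into half-open dyadic cubes of side $2^{-j}$, the cubes of \emph{level} $j$, and let $\Pc=\Pc_0\cup\dots\cup\Pc_J$.

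Our estimators take values in $\F$, and $\omega_\mu\ge\tau$ because constants are admissible in \eqref{eq:omega}. Hence the complement of the good event contributes only $O(\|\omega_\mu\|_{L^p(\mu)})$ to the risk, and it suffices to state bounds on the good event. We begin with a known design.

\begin{theorem}\label{thm:known}
For every design $\mu$ there is a non-interactive procedure such that, on the good event,
\[
|\mhat(x)-m(x)|\lesssim L^2\omega_\mu(x)\qquad\text{for all }x\in[0,1)^d.
\]
\end{theorem}

For an unknown design, we first run the histogram mechanism of \citet{BGW} at all dyadic resolutions. Batch $j$ receives the functions $\ind_A(x)$ and $y\ind_A(x)$, $A\in\Pc_j$. Choose $\mhat\in\F$ and a design $\widehat\mu$ such that $\widehat\mu(A)$ and $\int_A\mhat\dd\widehat\mu$ are within $\eps$ of the two answers for every $A\in\Pc$. Here and below, $\mhat=0$ if no admissible choice exists.

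\begin{theorem}\label{thm:hist}
Let $\beta\le1$ or $d=1$. For every design $\mu$, this estimator satisfies, on the good event,
\[
|\mhat(x)-m(x)|\lesssim L^3\omega_\mu(x)\qquad\text{for all }x\in[0,1)^d.
\]
\end{theorem}

The next procedure first spends $O(L^3)$ queries on the covariates alone, in order to learn which questions to ask about the responses.

\begin{theorem}\label{thm:inter}
Let $\beta>1$. There is a sequentially interactive procedure such that for every design $\mu$, on the good event,
\[
\int|\mhat-m|\dd\mu\lesssim L^{12}\int\omega_\mu\dd\mu .
\]
If $\beta\ge d-1$, then also $|\mhat(x)-m(x)|\lesssim L^{12}\omega_\mu(x)$ for all $x\in[0,1)^d$.
\end{theorem}

To evaluate these bounds, put
\begin{align*}
\Omega_\mu(x)&=\inf_{0<h\le1}\Big\{h^\beta+\frac{\tau}{\mu(B(x,h))}\Big\},\\
U_p(\mu)&=\max_{0\le j\le J}\Big(2^{-j\beta(p-1)}\sum_{A\in\Pc_j}\min\{\tau,2^{-j\beta}\mu(A)\}\Big)^{1/p}.
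\end{align*}

\begin{proposition}\label{prop:omega}
For every design $\mu$ the following hold.
\begin{enumerate}
\item[(a)] $\Omega_\mu\lesssim\omega_\mu$ on $[0,1)^d$. If $\beta\le1$, then also $\omega_\mu\le\Omega_\mu$.
\item[(b)] $\|\omega_\mu\|_{L^p(\mu)}\lesssim L\,U_p(\mu)$ and $U_1(\mu)\lesssim\|\omega_\mu\|_{L^1(\mu)}$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:dim}
Up to logarithms, $R^*(\mu)$ is therefore $\|\Omega_\mu\|_{L^p(\mu)}$ if $\beta\le1$, and $U_1(\mu)$ if $p=1$. Suppose that $\mu$ charges $O(2^{js})$ cubes of each level $j$ and that $\beta(p-1)\le s$. Then $U_p(\mu)\lesssim\tau^{\beta/(\beta+s)}$. By (a), this order is exact up to logarithms if $\mu(B(x,h))\asymp h^s$ on the support.

For $\beta>1$, the function $\omega_\mu$ can be much larger than $\Omega_\mu$. Let $\tau\ll\eta\ll1$, put mass $\tau/\eta$ at $x=(\eta,0,\dots,0)$, and put the rest at the origin. Then $\Omega_\mu(x)\le\eta^\beta+\tau$, whereas a locally linear function shows that $\omega_\mu(x)\gtrsim\eta$.
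\end{remark}

\begin{remark}\label{rem:GK}
With $s=d$, $p=2$ and $\beta\le1$, Remark~\ref{rem:dim} and Theorem~\ref{thm:hist} confirm the rate stated by \citet{GK} up to logarithms. We do not use their upper bound, because the estimator in the arXiv version of that paper is inconsistent in general. Its denominator mixes the noisy cell frequency with the uniform distribution, with weights $3/4$ and $1/4$, while its numerator is not modified. If $\mu$ is a point mass, $Y\equiv1/2$ and the truncation level is $1$, the estimate at the atom tends to $2/3$.
\end{remark}

\section{Lower bounds}\label{s:lower}

All lower bounds hold already for responses $Y\in\{-1,1\}$. The first applies to each design separately, even if that design is known and interaction is allowed.

\begin{theorem}\label{thm:lower}
For every design $\mu$, we have $R^*(\mu)\gtrsim L^{-1}\|\omega_\mu\|_{L^p(\mu)}$.
\end{theorem}

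The next two theorems show that the parameter ranges in Theorems~\ref{thm:hist} and~\ref{thm:inter} cannot be enlarged.

\begin{theorem}\label{thm:nonint}
Let $\beta>1$ and $d\ge2$. There is a family $\Mc$ of designs with $\sup_{\mu\in\Mc}R^*(\mu)\lesssim L^2\tau$ such that every non-interactive procedure satisfies
\[
\sup_{\mu\in\Mc}R(\Pi,\mu)\gtrsim\tau^{1-(\beta-1)/(5\beta)}.
\]
\end{theorem}

\begin{theorem}\label{thm:imposs}
Let $p>1$ and $1<\beta<d-1$. There are a constant $\kappa>0$, a design $\mu_0$, and a finite family $\Mc$ of designs with $\mu_0/2\le\mu\le2\mu_0$ for all $\mu\in\Mc$, such that every sequentially interactive procedure satisfies
\[
\max_{\mu\in\Mc}R(\Pi,\mu)\ge\tau^{-\kappa}\max_{\mu\in\Mc}R^*(\mu).
\]
\end{theorem}

\begin{remark}
In the range of Theorem~\ref{thm:imposs}, it is thus not enough to know the design within a factor of two. In the proofs of Theorems~\ref{thm:nonint} and~\ref{thm:imposs}, the two hypotheses finally compared have the same design. Both bounds therefore persist if $\mu$ is disclosed once the data have been collected.
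\end{remark}

\begin{remark}
The designs in these two theorems depend on $n\alpha^2$. We do not determine the exact polynomial losses or the optimal powers of $L$. Our procedures use the value of $\beta$, and we make no claim about their running time.
\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Auxiliary results on H\"older functions}

The common idea is to describe what the design reveals near a cube through a convex set of Taylor polynomials. These sets have bounded dimension, however irregular $\mu$ is. This viewpoint is borrowed from the theory of Whitney extension \citep{Fe}, but no theorem of that theory is needed.

A cube $A\in\Pc$ has side $h_A$ and centre $z_A$, and $A^*$ denotes the concentric half-open cube of side $3h_A$. Let $T_Af$ be the Taylor polynomial of degree $q$ at $z_A$, and let $D$ be the dimension of the space of polynomials of degree at most $q$. Put
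\[
\|f\|_A=\|f\|_\beta\vee\max_{|\gamma|\le q}h_A^{|\gamma|-\beta}|\partial^\gamma f(z_A)| .
\]
A \emph{cutoff for $A$} is a smooth function $\chi$ supported in the interior of $A^*$ with $|\partial^\gamma\chi|\lesssim h_A^{-|\gamma|}$ for $|\gamma|\le q+1$. The formulas of Taylor and Leibniz give
\begin{equation}\label{eq:flat}
\sup_{A^*}|f|\lesssim h_A^\beta\|f\|_A,\qquad\|\chi f\|_\beta\lesssim\|f\|_A,\qquad\|f\|_A\lesssim\|f\|_{A^\circ},
\end{equation}
where $A^\circ$ is the dyadic parent of $A$. Fix cutoffs $\chi_A$ with values in $[0,1]$ that equal $1$ on $A$. Fix also a smooth $\theta\colon\R^d\to[0,1]$ that equals $1$ on $[-1,1]^d$ and is supported in $[-2,2]^d$.

For a finite measure $\nu$ and $t>0$, let $\Nc_{\nu,t}(f)=\|f\|_\beta\vee t^{-1}\int|f|\dd\nu$. By \eqref{eq:omega},
\begin{equation}\label{eq:hom}
|f(x)|\le\Nc_{\mu,\tau}(f)\,\omega_\mu(x).
\end{equation}
Every bounded subset of a $k$-dimensional space contains a \emph{spanner} \citep{AK}: at most $k$ elements such that each element of the set is a linear combination of them with coefficients in $[-2,2]$. To see this, choose from the set a basis of its span whose absolute determinant is at least half the supremum, and apply Cramer's rule.

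\begin{lemma}[Local tests]\label{lem:tests}
Let $A\in\Pc$, let $\nu$ be a finite measure on $A^*$, and let $t>0$. There are functions $g_1,\dots,g_D$ with $|g_i|\le\ind_{A^*}$ and the following property. If $f\in\F$ and $|\int fg_i\dd\nu|\le t$ for all $i$, then some $f_A$ satisfies $T_Af_A=T_Af$ and $\Nc_{\nu,t}(f_A)\lesssim1$. In particular, $\|f-f_A\|_A\lesssim1$.
\end{lemma}

\begin{proof}
The formula $\|P\|_\circ=\inf\{\Nc_{\nu,t}(f):T_Af=P\}$ defines a norm on the polynomials of degree at most $q$. Let $\lambda_1,\dots,\lambda_D$ be a spanner of the dual unit ball, so that $\|P\|_\circ\le2\sum_i|\lambda_i(P)|$. Equip $C^\beta\times L^1(\nu)$ with the norm $\|f\|_\beta\vee t^{-1}\|u\|_{L^1(\nu)}$. On the diagonal, the functional $(f,f)\mapsto\lambda_i(T_Af)$ has norm at most $1$. By the Hahn--Banach theorem,
\[
\lambda_i(T_Af)=\phi_i(f)+t^{-1}\int fg_i\dd\nu,\qquad|\phi_i(f)|\le\|f\|_\beta,\quad|g_i|\le\ind_{A^*}.
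\]
For $f$ as in the statement this gives $\|T_Af\|_\circ\le4D$.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $f\in\F$ and $t\ge\tau$. Suppose that for every $A\in\Pc$ there is $f_A$ with $\|f-f_A\|_A\lesssim1$ and $\int_{A^*}|f_A|\dd\mu\lesssim t$. Then $|f(x)|\lesssim(Lt/\tau)\,\omega_\mu(x)$ on $[0,1)^d$.
\end{lemma}

\begin{proof}
Order each $\Pc_j$ and put $\pi_A=\chi_A\prod_{A'<A}(1-\chi_{A'})$. Then $\sum_{A\in\Pc_j}\pi_A=1$ on $[0,1)^d$. Fix $x$, and put $\theta_j=\theta(2^j(\cdot-x))$ for $0\le j\le J$ and $\theta_{J+1}=0$. For $A\in\Pc_j$, the function $\eta_A=(\theta_j-\theta_{j+1})\pi_A$ is a cutoff for $A$. Only $O(1)$ of these functions per level are nonzero, and together they sum to $1$ on $[0,1)^d$. Let
\[
\widetilde f=f+\sum_{A\in\Pc}\eta_A(f_A-f).
\]
By \eqref{eq:flat}, $\|\widetilde f\|_\beta\lesssim L$. On $[0,1)^d$ we have $\widetilde f=\sum_A\eta_Af_A$, so $\int|\widetilde f|\dd\mu\lesssim Lt$. Finally, $\eta_A(x)=0$ unless $A\in\Pc_J$, whence $|\widetilde f(x)-f(x)|\lesssim2^{-J\beta}\le\tau\le\omega_\mu(x)$. Now apply \eqref{eq:hom} to $\widetilde f$.
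\end{proof}

\begin{lemma}[Localization]\label{lem:frame}
For every design $\mu$ there are functions $\psi_{A,i}$, $A\in\Pc$, $1\le i\le2D$, supported in $A^*$, with $\Nc_{\mu,\tau}(\psi_{A,i})\le1$ and $|\psi_{A,i}|\le h_A^\beta$, such that
\[
\omega_\mu(x)\lesssim\tau+\sum_{A\ni x}\sum_i|\psi_{A,i}(x)|,\qquad x\in[0,1)^d.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B=\{f:\Nc_{\mu,\tau}(f)\le1\}$. For each $A$, choose at most $D$ elements of $\mathcal B$ whose Taylor polynomials form a spanner of $T_A\mathcal B$, and let $E_A$ be their linear span. For $f\in\mathcal B$ there is $f_A\in E_A$ with $T_Af_A=T_Af$ and $\Nc_{\mu,\tau}(f_A)\le2D$. Thus $\|f-f_A\|_A\lesssim1$.

Put $u_A=f_A-f_{A^\circ}$, and $u_A=f_A$ for the cube of level $0$. By \eqref{eq:flat}, $\|u_A\|_A\lesssim1$, and also $\Nc_{\mu,\tau}(u_A)\lesssim1$. As $f$ ranges over $\mathcal B$, the functions $u_A$ form a bounded subset of a space of dimension at most $2D$. Let $(u_{A,i})_{i\le 2D}$ be a spanner of this set, padded with zeros, and put $\psi_{A,i}=c\chi_Au_{A,i}$. For small $c$, these functions obey the stated bounds by \eqref{eq:flat}. For $f\in\mathcal B$, telescoping gives $f(x)=\sum_{A\ni x}u_A(x)+O(2^{-J\beta})$. The claim follows since $\chi_A=1$ on $A$.
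\end{proof}

The threshold $d-1$ enters the upper bound through the next lemma.

\begin{lemma}[Near-zeros]\label{lem:zeros}
Let $\beta>1$. There is a constant $C_1$ such that the following holds for $f\in\F$ and $A\in\Pc$ with $\|f\|_A>C_1$.
\begin{enumerate}
\item[(a)] If $d=1$, then $f$ has at most $q$ zeros in $A^*$.
\item[(b)] Let $\Gamma\ge1$ and let $\ell\in[2^{-J},h_A]$ be a power of two. Then $O(\Gamma L\ell^{1-d})$ dyadic cubes of side $\ell$ in $A^*$ meet the set $\{|f|\le\Gamma\ell^\beta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h_A$ and $\rho=\max_{|\gamma|\le q}|\partial^\gamma f(z_A)|^{1/(\beta-|\gamma|)}$. Let the maximum be attained at order $r$. We have $\rho/h\ge C_1^{1/\beta}$, which is as large as we wish. By Taylor's formula, the derivatives of order $r$ vary on $A^*$ by at most
\begin{equation}\label{eq:osc}
O\big(\rho^{\beta-r}(h/\rho)^{\beta-q}\big).
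\end{equation}
Hence one of them has modulus at least $\rho^{\beta-r}/2$ throughout $A^*$. Rolle's theorem gives (a).

For (b), first let $\Gamma=1$. If $r=0$, then $|f|>h^\beta$ on $A^*$ and there is nothing to count. Let $r\ge1$. The largest coefficient of the form $v\mapsto\partial_v^rf(z_A)$ is of order $\rho^{\beta-r}$. By compactness of the unit sphere in the space of forms, there are unit vectors $v_1,\dots,v_d$ with $|\det(v_1,\dots,v_d)|\gtrsim1$ and $|\partial^r_{v_i}f(z_A)|\gtrsim\rho^{\beta-r}$. By \eqref{eq:osc}, $\partial^r_{v_i}f$ has no zero in $A^*$. Each segment of $A^*$ parallel to $v_i$ therefore splits into at most $r$ intervals on which $f$ is monotone. Integrating along these segments and using $|\nabla f|\lesssim\sum_i|\partial_{v_i}f|$, we obtain
\begin{equation}\label{eq:logder}
\int_{A^*}\frac{|\nabla f|}{|f|+\ell^\beta}\dd x\lesssim\log(1+\ell^{-\beta})\lesssim L.
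\end{equation}

Now let $R\subset A^*$ be a cube of side $\ell$ containing a point $y$ with $|f(y)|\le\ell^\beta$. Put
\[
\Lambda=\max_{1\le|\gamma|\le q}\ell^{|\gamma|}|\partial^\gamma f(y)|\ge\tfrac12\ell^\beta(\rho/h)^{\beta-q}.
\]
On $R$ we have $|f|+\ell^\beta\lesssim\Lambda$. The Taylor polynomial $P$ of $f$ at $y$ satisfies $\int_R|\nabla P|\gtrsim\Lambda\ell^{d-1}$ by equivalence of norms, and $|\nabla f-\nabla P|\lesssim\ell^{\beta-1}$ on $R$. For large $C_1$, the cube $R$ thus contributes at least a constant times $\ell^{d-1}$ to \eqref{eq:logder}. This proves the case $\Gamma=1$.

In general, take a power of two $\ell'\in[\Gamma\ell,2\Gamma\ell)$. If $\ell'>h$, there are only $(3h/\ell)^d\lesssim\Gamma\ell^{1-d}$ cubes altogether. Otherwise, every cube to be counted lies in a dyadic cube of side $\ell'$ in $A^*$ that meets $\{|f|\le(\ell')^\beta\}$. The count is then $O(\Gamma^dL(\ell')^{1-d})=O(\Gamma L\ell^{1-d})$.
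\end{proof}

\subsection{Proof of Proposition~\ref{prop:omega} (Size of the modulus)}

(a) We have $\tau\le\Omega_\mu(x)\le2$. Define $h\le1$ by $h^\beta=\Omega_\mu(x)/2$. The definition of $\Omega_\mu$ gives $h^\beta\mu(B(x,h))\le\tau$. Applying \eqref{eq:hom} to $h^\beta\theta(2(\cdot-x)/h)$ yields $h^\beta\lesssim\omega_\mu(x)$. If $\beta\le1$, the reverse bound follows by averaging $f(x)\le h^\beta+|f(y)|$ over $y\in B(x,h)$ with respect to $\mu$, for arbitrary $h$.

(b) In Lemma~\ref{lem:frame}, $\int_A|\psi_{A,i}|^p\dd\mu\le h_A^{\beta(p-1)}s_A$, where $s_A=\min\{\tau,h_A^\beta\mu(A)\}$. Sum within each level and use the triangle inequality across levels. Since $U_p(\mu)\ge\tau$, the first bound follows. If $\mu(A)>0$, the function $s_A\chi_A/\int\chi_A\dd\mu$ has $\Nc_{\mu,\tau}$-norm $O(1)$ and $\mu$-integral $s_A$. So $s_A\lesssim\int_{A^*}\omega_\mu\dd\mu$ by \eqref{eq:hom}, and summing over a level gives the second bound. \qed

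\subsection{Proof of Theorem~\ref{thm:known} (Known design)}

We ask $J+1$ queries, so $\eps\asymp L\tau$. For each $A\in\Pc$, take the tests $g_{A,i}$ of Lemma~\ref{lem:tests} with $\nu=\mu|_{A^*}$ and $t=\eps$. Batch $j$ receives the functions $yg_{A,i}(x)$, $A\in\Pc_j$, $i\le D$. This is a query, since each point lies in at most $3^d$ of the sets $A^*$ of one level.

Choose $\mhat\in\F$ such that every $\int\mhat g_{A,i}\dd\mu$ is within $\eps$ of its answer. On the good event $m$ is an admissible choice, so $f=(\mhat-m)/2\in\F$ satisfies $|\int fg_{A,i}\dd\mu|\le\eps$. Lemmas~\ref{lem:tests} and~\ref{lem:glue} give $|f|\lesssim L^2\omega_\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:hist} (Unknown design, no interaction)}

Again $\eps\asymp L\tau$. On the good event the pair $(m,\mu)$ is admissible, so
\begin{equation}\label{eq:cells}
|\widehat\mu(A)-\mu(A)|\le2\eps,\qquad\Big|\int_A\mhat\dd\widehat\mu-\int_Am\dd\mu\Big|\le2\eps,\qquad A\in\Pc.
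\end{equation}
Put $f=(\mhat-m)/2$.

Let $\beta\le1$ and $x\in A$. Sum \eqref{eq:cells} over the cubes of the same level in $A^*$, and replace $\mhat$ and $m$ by their values at $x$. This gives
\[
|f(x)|\,\mu(A^*)\lesssim\eps+h_A^\beta\mu(A^*).
\]
Given $h\in(0,1]$, take the smallest $A\in\Pc$ with $x\in A$ and $h_A\ge h$. Then $B(x,h)\subset A^*$ and $h_A^\beta\lesssim h^\beta+\tau$. Hence $|f(x)|\lesssim L\Omega_\mu(x)\lesssim L\omega_\mu(x)$.

Now let $d=1$ and $\beta>1$. Call an interval $I$ \emph{aligned} if it is a union of cells of $\Pc_J$. It is then a disjoint union of $O(L)$ members of $\Pc$, so \eqref{eq:cells} holds for $I$ with $O(L\eps)$ on the right. Replacing the Lipschitz function $\mhat$ by a step function on $\Pc_J$ and summing by parts, we get $|\int_I\mhat\dd(\widehat\mu-\mu)|\lesssim L\eps$. Thus $|\int_If\dd\mu|\lesssim L\eps$ for every aligned $I$.

If $\|f\|_A\le C_1$, put $f_A=0$. Otherwise put $f_A=f$. In the latter case $f$ has at most $q$ zeros in $A^*$ by Lemma~\ref{lem:zeros}(a). On the cells of $\Pc_J$ containing them, $|f|\le\tau$. The rest of $A^*\cap[0,1)$ consists of at most $q+1$ aligned intervals on which $f$ has constant sign. So $\int_{A^*}|f_A|\dd\mu\lesssim L\eps$, and Lemma~\ref{lem:glue} completes the proof. \qed

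\subsection{Proof of Theorem~\ref{thm:inter} (Unknown design, with interaction)}

The proof has three parts. We first cut the design into pieces on which polynomials are well conditioned, and represent each piece by a few weighted nodes. We then show how a test designed for these known nodes can be carried out on the unknown design. The resulting error is small if the pieces occupy a set of dimension at most about $\beta$. Finally we show that such families of pieces suffice.

We ask $O(L^3)$ queries, so we may take $\eps\asymp L^2\tau$ in \eqref{eq:eps}. Each holder first replaces $X$ by the lower corner of its cell in $\Pc_J$. We call these corners \emph{grid points} and write $\bar\mu$ for the law of the rounded covariate. Rounding preserves membership in every $A$ and $A^*$, and it changes the value of any $f\in\F$ by $O(\tau)$.

\medskip\noindent\emph{Step 1: well-conditioned pieces.} We apply outlier removal in the spirit of \citet{BFKV} and \citet{DV} to every cube, and pass the outliers on to its parent. A different adaptive partition was used for private linear models by \citet{LSW}.

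\begin{lemma}\label{lem:pieces}
With $O(L^2)$ queries one can construct a family $\Hc\subset\Pc$ and, for each $H\in\Hc$, a set $S_H\subset H$ of grid points, a nonempty set $V_H\subset S_H$ of at most $D$ nodes, a weight $w_H$, and functions $e_v$, $v\in V_H$, with $|e_v|\le\sqrt D\,\ind_{S_H}$. The sets $S_H$ are disjoint. On the good event, the following hold for all $A\in\Pc$, $H\in\Hc$ and $f\in\F$.
\begin{enumerate}
\item[(a)] $\bar\mu(A\setminus\bigcup_{H\subset A}S_H)\lesssim L\eps$.
\item[(b)] $2\eps\le w_H\le2\bar\mu(S_H)$, and $\bar\mu(S_H)\lesssim L\eps$ unless $H\in\Pc_J$.
\item[(c)] $\int_{S_H}|f|\dd\bar\mu\lesssim Lw_H\sum_{v\in V_H}|f(v)|+L\eps h_H^\beta$.
\item[(d)] There is a matrix $W_H$, independent of $f$, with $\|W_H-I\|_{\rm op}\le1/(2D)$ and
\[
\int fe_v\dd\bar\mu=w_H\sum_{v'\in V_H}W_H(v,v')f(v')+O(L\eps h_H^\beta),\qquad v\in V_H.
\]
\end{enumerate}
\end{lemma}

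\begin{proof}
Treat the levels in the order $J,J-1,\dots,0$, and the cubes of one level in parallel. For a cube $H$, start with the set $S$ of its grid points that belong to no earlier piece. Repeat the following step while $S\ne\emptyset$.

Let $\phi(x)\in\R^D$ be the vector of monomials of degree at most $q$, and let $r$ be the rank of $\phi(S)$. Choose a set $V\subset S$ of $r$ points that maximizes the $r$-dimensional volume spanned by the $\phi(v)$. By Cramer's rule, $\phi(x)=\sum_{v\in V}P_v(x)\phi(v)$ on $S$, with $|P_v|\le1$. Write $P=(P_v)_{v\in V}$, and query the entries of $G=\int_SPP^\top\dd\bar\mu$. This gives a symmetric matrix $\widehat G$ with $\|\widehat G-G\|_{\rm op}\le D\eps$ on the good event. Let $w$ be its least eigenvalue.
\begin{itemize}
\item If $w\ge2D^2\eps$, add $H$ to $\Hc$ and stop, with $S_H=S$, $V_H=V$, $w_H=w$ and $(e_v)_v=w\widehat G^{-1}P\ind_S$.
\item Otherwise, let $a$ be a Euclidean unit eigenvector for $w$, and delete from $S$ the points with $|a^\top P(x)|>D^{-D}/2$.
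\end{itemize}
After a deletion, any $r$ remaining vectors $P(x)$ form a matrix whose singular values are at most $D$, the least one being at most $\sqrt D\,D^{-D}/2$. Its determinant is at most $1/2$ in modulus. So each deletion lowers the rank or halves the maximal volume. Nonzero volumes lie between $2^{-JqD}$ and $D^D$, because the coordinates of $\phi(x)$ are multiples of $2^{-Jq}$ in $[0,1]$. Hence there are $O(L)$ steps per level, whatever the answers.

Work on the good event. In a deletion step $a^\top Ga\le3D^2\eps$, so the deleted mass is $O(\eps)$ by Markov's inequality. This proves (a). Applied to the children of $H$, (a) gives the last claim of (b). The other claims of (b) follow from $\bar\mu(S_H)\ge G(v,v)\ge w_H-D\eps\ge w_H/2$.

If $H\in\Pc_J$, then $S_H$ is one point and $\bar\mu(S_H)=G\le2w_H$. So $\bar\mu(S_H)\lesssim Lw_H$ for all $H$. The map $f\mapsto\sum_vf(v)P_v$ reproduces polynomials of degree at most $q$ on $S_H$. Comparison with $T_Hf$ shows that its error is $O(h_H^\beta)$ there, and the error is zero if $H\in\Pc_J$. Thus
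\[
\int_{S_H}\Big|f-\sum_vf(v)P_v\Big|\dd\bar\mu\lesssim L\eps h_H^\beta .
\]
This gives (c), and it gives (d) with $W_H=\widehat G^{-1}G$.
\end{proof}

\noindent\emph{Step 2: transferring a test.} For $A\in\Pc_j$, let $\Hc_A=\{H\in\Hc:H\subset A^*,\ h_H\le h_A\}$. For $\Sc\subset\Hc_A$ and $j\le k\le J$, let $\Tc_k(\Sc)$ be the set of cubes of $\Pc_k$ that contain a member of $\Sc$. Call $\Sc$ \emph{thin} if $|\Tc_k(\Sc)|\le L^52^{k\beta}$ for all these $k$. In that case $\Tc=\bigcup_k\Tc_k(\Sc)$ contains $\Sc$ and
\begin{equation}\label{eq:thin}
\sum_{R\in\Tc}h_R^\beta\lesssim L^6 .
\end{equation}
Put $\nu_\Sc=\sum_{H\in\Sc}w_H\sum_{v\in V_H}\delta_v$. This measure is known to the statistician. For a linear functional or signed measure $\sigma$, write $\|\sigma\|_*=\sup_{f\in\F}|\sigma(f)|$.

\begin{lemma}\label{lem:transfer}
Let $\Sc\subset\Hc_A$ be thin and $|g|\le1$. With $O(L^2)$ queries supported in $A^*$, one can construct $\widetilde g$ with $|\widetilde g|\lesssim\ind_{A^*}$ such that $\|\widetilde g\bar\mu-g\nu_\Sc\|_*\lesssim L^8\eps$ on the good event.
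\end{lemma}

\begin{proof}
Write $\nu=\nu_\Sc$. For a function $a$ on its nodes with $\|a\|_\infty\le1$, put $e[a]=\sum_va(v)e_v$. Then $|e[a]|\lesssim\|a\|_\infty\ind_{A^*}$. Let $W$ be the block diagonal matrix with blocks $W_H$. By Lemma~\ref{lem:pieces}(d) and \eqref{eq:thin},
\begin{equation}\label{eq:contract}
\|e[a]\bar\mu-(W^\top a)\nu\|_*\le\Delta,\qquad\|a-W^\top a\|_\infty\le\tfrac12\|a\|_\infty,
\end{equation}
where $\Delta=CL^7\eps$.

Next we estimate $e[a]\bar\mu$ within $\Delta$. For $R\in\Tc$, put $\mathsf d_Rf=T_Rf-T_{R^\circ}f$, except that $\mathsf d_Rf=T_Rf$ for the at most $3^d$ cubes of level $j$. In the basis $((x-z_R)/h_R)^\gamma$, the coefficients of $\mathsf d_Rf$ are $O(h_R^\beta)$, or $O(1)$ at level $j$. Let $S(R)$ be the union of the $S_H$ with $H\in\Sc$ and $H\subset R$. For $H\in\Sc$, telescoping gives
\[
f=\sum_{R\in\Tc}\ind_{S(R)}\,\mathsf d_Rf+O(h_H^\beta)\qquad\text{on }S_H .
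\]
With one query per level, ask for the integrals of $e[a]\ind_{S(R)}((x-z_R)/h_R)^\gamma$ for $R\in\Tc$ and $|\gamma|\le q$. Inserting the answers into this expansion defines a known linear functional $\widehat\sigma$. By \eqref{eq:thin} and Lemma~\ref{lem:pieces}(b),
\[
\|\widehat\sigma-e[a]\bar\mu\|_*\lesssim\eps\Big(1+\sum_{R\in\Tc}h_R^\beta\Big)+\sum_{H\in\Sc}h_H^\beta\bar\mu(S_H)\lesssim L^7\eps ,
\]
where the cubes of level $J$ contribute at most $\tau$ to the last sum. We may assume that this error is at most $\Delta$.

Choose $a'$ with $\|a'\|_\infty\le\|a\|_\infty/2$ and $\|\widehat\sigma-(a-a')\nu\|_*\le2\Delta$, and put $a'=0$ if there is none. On the good event $a-W^\top a$ is admissible by \eqref{eq:contract}. Consequently
\[
\|e[a]\bar\mu-(a-a')\nu\|_*\le3\Delta .
\]
Start from $a_0=g$, iterate $a_{l+1}=a_l'$, and set $\widetilde g=\sum_{l<J}e[a_l]$. Since $\|a_l\|_\infty\le2^{-l}$, we have $|\widetilde g|\lesssim\ind_{A^*}$. Summing the last display gives $\|\widetilde g\bar\mu-(g-a_J)\nu\|_*\le3J\Delta$. Finally, $\nu$ has mass at most $2D$, so $\|a_J\nu\|_*\lesssim\tau$.
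\end{proof}

\noindent\emph{Step 3: the estimator and its error.} For each $A$ we select a thin family $\Sc_A$. If $\Hc_A$ is thin, put $\Sc_A=\Hc_A$. Otherwise, let $k$ be the least level with $|\Tc_k(\Hc_A)|>L^52^{k\beta}$. Select $\lfloor L^52^{k\beta}\rfloor$ cubes of $\Tc_k(\Hc_A)$, and let $\Sc_A$ consist of one member of $\Hc_A$ inside each. The condition of thinness holds at levels less than $k$ by minimality, and at the other levels because $|\Sc_A|\le L^52^{k\beta}$.

Put $\nu_A=\nu_{\Sc_A}$ and $t=CL^8\eps\asymp L^{10}\tau$. Take the tests $g_{A,i}$ of Lemma~\ref{lem:tests} for $\nu_A$ and $t$. Transfer them by Lemma~\ref{lem:transfer}, and query $y\widetilde g_{A,i}(x)$. The queries for cubes of one level can be pooled, because the sets $A^*$ have bounded overlap. Hence $O(L^3)$ queries suffice. The bounds on the number and size of all queries hold whatever the answers are, so the mechanism is $\alpha$-LDP.

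On the good event, and for $C$ large, the final answers are within $t$ of $\int mg_{A,i}\dd\nu_A$. Choose $\mhat\in\F$ with the same property, and put $f=(\mhat-m)/2$. Lemma~\ref{lem:tests} provides functions $f_A$ with
\[
T_Af_A=T_Af,\qquad\|f_A\|_\beta\lesssim1,\qquad\int|f_A|\dd\nu_A\lesssim t .
\]
If $\Hc_A$ is thin, then Lemma~\ref{lem:pieces}(a), (c) and \eqref{eq:thin} give
\begin{equation}\label{eq:witness}
\int_{A^*}|f_A|\dd\mu\lesssim\tau+L\eps+Lt+L^7\eps\lesssim L^{11}\tau .
\end{equation}

\emph{The pointwise bound.} Let $\beta\ge d-1$, and suppose that $\Hc_A$ is not thin. Each of the $\lfloor L^52^{k\beta}\rfloor$ selected cubes contains a node of weight at least $\eps$. The sum of $|f_A|$ over these nodes is $O(t/\eps)=O(L^8)$. So at least half of the selected cubes meet $\{|f_A|\le C'L^32^{-k\beta}\}$.

If $\|f_A\|_A$ exceeded a large constant, Lemma~\ref{lem:zeros}(b) would apply to a constant multiple of $f_A$ and give
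\[
L^52^{k\beta}\lesssim L^42^{k(d-1)} .
\]
This is false for small $\tau$. Therefore $\|f_A\|_A\lesssim1$, and hence $\|f\|_A\lesssim1$. For these cubes we may replace $f_A$ by $0$. Then \eqref{eq:witness} holds for all $A$, and Lemma~\ref{lem:glue} yields $|f|\lesssim L^{12}\omega_\mu$.

\emph{The integrated bound.} Let $\beta>1$ be arbitrary. We use a partition of the type introduced by \citet{BS}. Let $\mathcal A$ consist of the maximal cubes of $\Pc$ with $h_A^\beta\mu(A^*)\le\tau$. All cubes of level $J$ satisfy this inequality, so $\mathcal A$ is a partition of $[0,1)^d$. For $A\in\mathcal A$, Lemma~\ref{lem:pieces}(b) gives $|\Hc_A|\le\mu(A^*)/\eps\le h_A^{-\beta}$, so $\Hc_A$ is thin. By \eqref{eq:flat} and \eqref{eq:witness},
\[
\int_A|f|\dd\mu\lesssim L^{11}\tau+h_A^\beta\mu(A)\lesssim L^{11}\tau .
\]
If $A\in\mathcal A$ has a parent, then by maximality some cube $R\subset(A^\circ)^*$ of the parent's level has $h_R^\beta\mu(R)>3^{-d}\tau$. Each $R$ arises from at most $6^d$ cubes $A$. Together with $U_1(\mu)\ge\tau$, this gives $\tau|\mathcal A|\lesssim LU_1(\mu)$. Proposition~\ref{prop:omega}(b) completes the proof. \qed

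\subsection{Proof of Theorem~\ref{thm:lower} (Lower bound for each design)}

We apply Assouad's method to the functions of Lemma~\ref{lem:frame}, which take the place of the usual bumps.

Let $P,P'$ be two laws of $(X,Y)$, and let $M,M'$ be the resulting laws of $(Z_1,\dots,Z_n)$ under a sequentially interactive $\alpha$-LDP mechanism. \citet{DJW} proved that $\KL(M,M')\le4n(e^\alpha-1)^2\TV(P,P')^2$. For $\alpha\le1$, Pinsker's inequality turns this into
\begin{equation}\label{eq:DJW}
\TV(M,M')\le\sqrt6\,\TV(P,P')/\tau .
\end{equation}
Moreover, if $\TV(M,M')\le1/2$, then for every statistic $T$ and all reals $a,a'$,
\begin{equation}\label{eq:twopoint}
\E_M|T-a|^p+\E_{M'}|T-a'|^p\ge2^{-p}|a-a'|^p .
\end{equation}
This follows by integrating $|T-a|^p+|T-a'|^p\ge2^{1-p}|a-a'|^p$ against $M\wedge M'$.

Let $\psi_1,\dots,\psi_r$ have disjoint supports and $\Nc_{\mu,\tau}(\psi_l)\le1$. For $\xi\in\{-1,1\}^r$, the function $m_\xi=\frac15\sum_l\xi_l\psi_l$ belongs to $\F$. Let $X\sim\mu$, and let $Y\in\{-1,1\}$ have regression function $m_\xi$. Flipping $\xi_l$ changes the law of $(X,Y)$ by $\frac15\int|\psi_l|\dd\mu\le\tau/5$ in total variation. By \eqref{eq:DJW}, inequality \eqref{eq:twopoint} applies to $T=\mhat(x)$ for $x$ in the support of $\psi_l$. Averaging over $\xi$ and integrating over $x$, we get
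\[
\Big\|\sum_l|\psi_l|\Big\|_{L^p(\mu)}\lesssim R^*(\mu).
\]
Each level splits into at most $3^d$ classes within which the sets $A^*$ are disjoint. So the functions $\psi_{A,i}$ form $O(L)$ families of the above kind, and the constant function $\tau$ forms one more. Lemma~\ref{lem:frame} and the triangle inequality finish the proof. \qed

\subsection{Proof of Theorem~\ref{thm:nonint} (Interaction is necessary)}

We place the design on two close parallel lines in random position. The signal is the difference between the responses on the two lines, and a query fixed in advance sees little of it.

We need a refinement of \eqref{eq:DJW}. Fix a mechanism and a history $z_{<i}$, and let $\lambda_i=Q_i(\cdot\mid0,1,z_{<i})$. The kernel $Q_i$ has a jointly measurable $\lambda_i$-density $q_i(z\mid x,y)\in[e^{-\alpha},e^\alpha]$. Put
\[
g_{i,z}(x)=\frac{q_i(z\mid x,1)-q_i(z\mid x,-1)}{4\alpha}\in[-1,1].
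\]
Let $M^0$ and $M^1$ be the output laws for binary responses, a common design $\mu$, and regression functions $0$ and $m$. The two conditional densities of $Z_i$ are at least $e^{-1}$ and differ by $2\alpha\int g_{i,z}m\dd\mu$. The chain rule and the bound $\KL\le\chi^2$ give
\begin{equation}\label{eq:KL}
\KL(M^0,M^1)\le11\alpha^2\sum_{i=1}^n\E_{M^0}\int\Big(\int g_{i,z}m\dd\mu\Big)^2\lambda_i(\mathrm dz).
\end{equation}
Here $g_{i,z}$ and $\lambda_i$ depend only on the mechanism and on $Z_{<i}$. Without interaction they are not random.

Put $k=\lfloor\tau^{-2(\beta-1)/(5\beta)}\rfloor$ and $h=\tau\sqrt k$, so that $hk^2\le\tau^{1/\beta}$. For $\xi=(a,b)\in[0,k]\times[1,k^2+1]$, let $\mu_\xi$ be uniform on the $2k$ points
\[
x_u^\pm=\big(hku,\ h(au+b\pm1),\ 0,\dots,0\big),\qquad u=1,\dots,k .
\]
These designs form $\Mc$. Their supports have diameter $O(\tau^{1/\beta})$. Hence every $f\in\F$ is within $O(\tau)$ of a polynomial of degree at most $q$ there. On each of the two lines this is a polynomial in $u$. By Markov's inequality for derivatives of polynomials, its maximal modulus over $\{1,\dots,k\}$ is at most a constant times its average modulus. Thus $\omega_{\mu_\xi}\lesssim\tau$ on the support, and $R^*(\mu_\xi)\lesssim L^2\tau$ by Theorem~\ref{thm:known}.

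For small $c$, the function $m_\xi(x)=c\,\theta(x)(x_2-ax_1/k-hb)$ lies in $\F$, and $m_\xi(x_u^\pm)=\pm ch$. For a fixed $g$ with $|g|\le1$,
\[
\int gm_\xi\dd\mu_\xi=\frac{ch}{2k}\sum_uG_u,\qquad G_u=g(x_u^+)-g(x_u^-).
\]
Let $\xi$ be uniform on its rectangle, and let $u\ne u'$. Translating $\xi$ by $(2,-2u')/(u-u')$ moves $x_u^-$ to $x_u^+$ and fixes $x_{u'}^\pm$. It changes the law of $\xi$ by at most $4/k$ in total variation. Therefore $|\E G_uG_{u'}|\lesssim1/k$, and
\[
\E\Big(\int gm_\xi\dd\mu_\xi\Big)^2\lesssim c^2h^2/k=c^2\tau^2 .
\]
By \eqref{eq:KL}, the average of $\KL(M^0_\xi,M^1_\xi)$ is $O(c^2)$. For small $c$, some $\xi$ thus has $\TV(M^0_\xi,M^1_\xi)\le1/2$. Now \eqref{eq:twopoint} gives $R(\Pi,\mu_\xi)\gtrsim h$, which is the claim. \qed

\subsection{Proof of Theorem~\ref{thm:imposs} (Knowledge of the design is necessary)}

The design consists of heavy \emph{anchors} in a hyperplane, many light \emph{pairs} straddling the hyperplane, and one \emph{target} away from it. If the design is known, the pairs together determine the normal derivative of $m$, and hence its value at the target. If the masses within the pairs are unknown, this derivative can be masked by local oscillations of $m$. Perturbing the design and the regression function by the same random signs is a device from semiparametric lower bounds \citep{RTLV}.

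\medskip\noindent\emph{Construction.} Put $s=d-1>\beta$ and, for a small constant $\eta>0$,
\[
\delta=\tau^{(p-1)/(3p)},\quad\ell=\delta^{1/\beta},\quad t=\tau^{-\eta},\quad k=\lceil(t^3/\delta)^{1/s}\rceil,\quad N=k^s,\quad\sigma=\frac{\tau t}{N\delta}.
\]
Then $N\asymp t^3/\delta$ and $\sigma\le\tau/t^2$. For $\eta$ and $\tau$ small enough,
\begin{equation}\label{eq:param}
k\ell\le1/t,\qquad N\tau\le\delta\le\min\{\ell/5,t^{-2}\},\qquad(N\tau)^p+N\sigma\delta^p\le\tau t^{-2p}.
\end{equation}
Indeed, $k\ell\asymp t^{3/s}\delta^{1/\beta-1/s}$ with $\beta<s$. The middle inequalities use $\delta\ge\tau^{1/3}$ and $\beta>1$. The last one follows from $(N\tau)^p\asymp t^{3p}\tau^{1+2(p-1)/3}$ and $N\sigma\delta^p=\tau t\delta^{p-1}$, since $p>1$.

We work near the origin of $\R^s\times\R$; a translation moves the construction into the unit cube. For $u\in\ell\{0,\dots,k-1\}^s$, put $\bar u=u+(\ell/2,\dots,\ell/2)$. The anchors are the points $(u,0)$, the pairs are $x_u^\pm=(\bar u,\pm\delta)$, and the target is $x_*=(0,1/t)$.

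For $\xi\in\{-1,1\}^N$, let $\mu_\xi$ give mass $\sigma(2\pm\xi_u)$ to $x_u^\pm$ and mass $\tau$ to $x_*$. The remaining mass is at least $1/2$ and is shared equally by the anchors. These designs form $\Mc$, and $\mu_0$ is defined by the same formulas with $\xi=0$. Clearly $\mu_0/2\le\mu_\xi\le2\mu_0$, so $\omega_{\mu_\xi}\le2\omega_{\mu_0}$.

\medskip\noindent\emph{The risk for a known design.} Let $f\in\F$ and $\int|f|\dd\mu_0\le\tau$. At each anchor, $|f|\le2N\tau\le2\delta$. Tensor product Lagrange interpolation on a block of $(q+1)^s$ anchors within distance $O(\ell)$ of $(\bar u,0)$ gives $|f(\bar u,0)|\lesssim\delta+\ell^\beta=2\delta$. Since $f$ is Lipschitz, $|f(x_u^\pm)|\lesssim\delta$.

Some pair satisfies $|f(x_u^+)-f(x_u^-)|\le\tau/(2N\sigma)=\delta/(2t)$. By the mean value theorem, $|\partial_df|\le1/t$ at a point within $1/t$ of the origin. The function $\partial_df$ is H\"older of order $b=\min\{\beta-1,1\}$. Hence $|\partial_df|\lesssim t^{-b}$ on the segment from the origin to $x_*$, and $|f(x_*)|\lesssim\delta+t^{-1-b}\lesssim t^{-1-b}$. By \eqref{eq:param},
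\[
\int\omega_{\mu_0}^p\dd\mu_0\lesssim(N\tau)^p+N\sigma\delta^p+\tau t^{-p(1+b)}\lesssim\tau t^{-p(1+b)} .
\]
Theorem~\ref{thm:known} now gives
\begin{equation}\label{eq:oracle}
\max_\xi R^*(\mu_\xi)\lesssim L^2\tau^{1/p}t^{-1-b}.
\end{equation}

\noindent\emph{The risk for an unknown design.} Define
\[
m_\xi(x)=c\Big[x_d\,\theta(x)-2\delta\sum_u\xi_u\,\theta\big(5(x-(\bar u,0))/\ell\big)\Big].
\]
The bumps have disjoint supports and $\delta=\ell^\beta$, so $m_\xi\in\F$ for small $c$. This function vanishes at the anchors and equals $c/t$ at the target. At the pairs,
\[
m_\xi(x_u^\pm)\,\mu_\xi(\{x_u^\pm\})=c\delta\sigma(\pm1-2\xi_u)(2\pm\xi_u)=-3c\delta\sigma\xi_u .
\]
Thus, for $|g|\le1$ and $G_u=g(x_u^+)+g(x_u^-)$,
\begin{equation}\label{eq:signal}
\int gm_\xi\dd\mu_\xi=\frac{c\tau}{t}g(x_*)-3c\delta\sigma\sum_u\xi_uG_u .
\end{equation}

Let $M_\xi^0$ and $M_\xi^1$ be the output laws for the design $\mu_\xi$ and the regression functions $0$ and $m_\xi$. Insert \eqref{eq:signal} with $g=g_{i,z}$ into \eqref{eq:KL}, and average over uniform $\xi$. For $u\ne u'$, the quantity $\int G_uG_{u'}\dd\lambda_i$ is a function of $Z_{<i}$ that is bounded by $4$ and does not involve $\xi$. Flipping $\xi_u$ reverses the sign of $\xi_u\xi_{u'}$. By \eqref{eq:DJW}, it changes $M_\xi^0$ by at most $2\sqrt6\,\sigma/\tau\le5/t^2$ in total variation. Consequently,
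\[
2^{-N}\sum_\xi\E_{M^0_\xi}\int\Big(\sum_u\xi_uG_u\Big)^2\dd\lambda_i\lesssim N+\frac{N^2}{t^2}\lesssim\frac{N^2}{t^2}.
\]
Since $N\sigma\delta=\tau t$, the average of $\KL(M_\xi^0,M_\xi^1)$ is $O(n\alpha^2c^2\tau^2)=O(c^2)$. For small $c$, some $\xi$ has $\TV(M_\xi^0,M_\xi^1)\le1/2$. Applying \eqref{eq:twopoint} at the target, which has mass $\tau$, we obtain
\[
R(\Pi,\mu_\xi)\gtrsim\tau^{1/p}t^{-1}.
\]
Comparison with \eqref{eq:oracle} proves the theorem with $\kappa=\eta b/2$. \qed

\end{document}
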